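\documentclass[reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{motivation}[theorem]{Motivation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\WD}{\mathsf{WD}}
\newcommand{\UWD}{\mathsf{UWD}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\DN}{\mathsf{DN}}
\newcommand{\inp}{\mathsf{in}}
\newcommand{\out}{\mathsf{out}}

\title{Optimal Presentations for Operads of Wiring Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yau presented the operad of wiring diagrams by $8$ families of generators and $28$ families of relations, and the operad of undirected wiring diagrams by $6$ and $17$. We determine the least possible numbers of such families. Apart from name changes, the operad of wiring diagrams needs exactly $7$ generators and $9$ relations. For normal, strict, and undirected wiring diagrams the numbers are $(6,9)$, $(3,4)$, and $(4,4)$. In each case one explicit presentation attains both minima, and the lower bound on relations holds for every choice of generators. Restoring the name changes costs one generator and no relations.
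\end{abstract}

\maketitle

\section{Introduction}

\subsection*{What is a Finite Presentation of Wiring Diagrams?}

A wiring diagram records how the ports of several boxes are connected to each other and to the ports of an enclosing box. Substituting diagrams into boxes makes them into a colored operad $\WD$, due to Rupel and Spivak \cite{RS}. It contains the operad $\WD_\bullet$ of normal wiring diagrams and the operad $\WD_0$ of strict wiring diagrams \cite{VSL}. Spivak \cite{Sp} defined an undirected counterpart $\UWD$.

The main theorems of Yau's monograph \cite{Yau} give finite presentations of these four operads. Since there are infinitely many boxes, each generator or relation there is a family. It acts on a fixed number of distinguished wires, which may carry any values, and lets all other wires pass through. We use the words \emph{generator} and \emph{relation} in the same sense, made precise in Section \ref{sec:def}. One of Yau's generators, the name change, only renames ports. Until Section \ref{sec:var} we count neither this generator nor the relations that describe it.

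\subsection*{Purposes of this Paper}

We find the smallest presentations of all four operads.

\begin{theorem}\label{main}
Suppose the class $S$ of values is non-empty. Each operad below has a presentation whose numbers of generators and of relations are those in the last column. Every presentation of it has at least that many generators and at least that many relations.
\begin{center}\upshape
\begin{tabular}{|c|c|c|c|}\hline
Operad & \cite{Yau} & \cite{Yau} without name changes & Minimum\\ \hline
$\WD$ & $(8,28)$ & $(7,22)$ & $(7,9)$\\
$\WD_\bullet$ & $(7,28)$ & $(6,22)$ & $(6,9)$\\
$\WD_0$ & $(4,8)$ & $(3,5)$ & $(3,4)$\\
$\UWD$ & $(6,17)$ & $(5,12)$ & $(4,4)$\\ \hline
\end{tabular}
\end{center}
\end{theorem}

In the three directed cases the minimum is attained on Yau's own generators. If name changes are counted as in \cite{Yau}, the sizes become $(8,9)$, $(7,9)$, $(4,4)$, and $(5,4)$; see Proposition \ref{names}. We also find the minimum for a looser notion of family, in which a distinguished wire may be replaced by a bundle of wires. It is $(2,2)$ for all four operads (Theorem \ref{bundles}).

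The following earlier work is related to ours.
\begin{enumerate}
\item The closest is \cite{Yau}. We know of no smaller presentations of these operads in the literature, and of no lower bounds. The basic relations in Section \ref{sec:dec} are essentially Yau's, as is the first step of the decomposition there. Our proofs do not rely on his presentation theorems.
\item Cospans of finite sets form the prop for special commutative Frobenius algebras \cite{Lack,RSW}, which links $\UWD$ to hypergraph categories \cite{FS}. Lemma \ref{spider} adapts the familiar spider normal form of that theory. Products and contractions also appear in the axioms for wheeled props and circuit algebras \cite{DHR}. Building renamings into the syntax is standard, for instance in Feynman categories \cite{KW}.
\item Asking for the fewest axioms, and packing several identities into one by means of unit laws, are classical in universal algebra \cite{Tar}. Homological lower bounds are given in \cite{MM,Ike}. Makary \cite{Mak} recently found minimum presentations of Clifford operators on fixed gate sets. Our lower bounds are combinatorial and allow the generators to vary.
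\end{enumerate}

\subsection*{Section Summaries}

Section \ref{sec:def} defines presentations, and Section \ref{sec:gen} lists our generators and relations. Sections \ref{sec:dec} and \ref{sec:wd} prove that they present the directed operads (Theorem \ref{wd}), and Section \ref{sec:uwd} does the same for $\UWD$ (Theorem \ref{uwd}). Section \ref{sec:low} contains the lower bounds (Theorems \ref{lowgen} and \ref{lowrel}). These four results make up Theorem \ref{main}. Section \ref{sec:var} treats algebras, name changes, and bundles.

\section{Wiring Diagrams and Their Presentations}\label{sec:def}

In this section we recall the four operads and say exactly what is being counted. Fix a non-empty class $S$.

\begin{definition}
A \emph{box} is a finite set of \emph{ports}, each with a value in $S$. In the directed case a box $X$ is divided into \emph{in-ports} $X^\inp$ and \emph{out-ports} $X^\out$. All maps preserve values. Suppose given input boxes $X_1,\dots,X_n$ with $n\ge0$ and an output box $Y$, and put $X=\coprod X_i$.
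\begin{enumerate}
\item A \emph{wiring diagram} consists of a finite $S$-valued set $\DN$ of \emph{delay nodes} and a \emph{supplier assignment}
\[Y^\out\amalg X^\inp\amalg\DN\longrightarrow Y^\inp\amalg X^\out\amalg\DN\]
that sends no element of $Y^\out$ into $Y^\inp$. It is \emph{normal} if $\DN=\varnothing$. It is \emph{strict} if, in addition, the supplier assignment is bijective.
\item An \emph{undirected wiring diagram} is a cospan $X\to C\leftarrow Y$ of finite $S$-valued sets. The elements of $C$ are its \emph{cables}.
\end{enumerate}
Diagrams are taken up to renaming of delay nodes and cables. Directed diagrams are composed by following suppliers across the substituted box, and undirected ones by pushout. This gives the operads $\WD$, $\WD_\bullet$, $\WD_0$, and $\UWD$ \cite[Ch.~2, 5, 7]{Yau}. Each bijection of boxes gives a unary diagram, called a \emph{name change}.
\end{definition}

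Let $\sO$ be one of these operads.

\begin{definition}
A \emph{template} is a diagram of the kind that makes up $\sO$, with values in a finite set $T$ of \emph{value variables}. An \emph{instance} of it is obtained in two steps.
\begin{enumerate}
\item Apply an arbitrary function $T\to S$ to the values.
\item Add finitely many new ports to the input boxes, add a copy of each to the output box, and wire each new port directly to its copy.
\end{enumerate}
The added ports are \emph{spectators}.
\end{definition}

\begin{definition}
Suppose $G$ is a set of templates. A \emph{$G$-term} is a finite rooted tree with a box on each edge and distinct variables on its input edges. Each vertex carries a member of $G$, an instance of it, and identifications of the boxes of that instance with the boxes on the adjacent edges. Terms are taken up to renaming of spectators and of the ports on inner edges. A term without vertices is a name change. Terms form an operad under grafting, and each term has a \emph{composite} in $\sO$.
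\end{definition}

\begin{definition}\label{pres}
An \emph{equation} is a pair of $G$-terms, with values in a finite set $T$, that have the same variables and the same composite. This composite is a template, called the \emph{shape} of the equation. An \emph{instance} of the equation is obtained by applying a function $T\to S$ and adding spectators to the variables. Each spectator is carried along the path from its variable to the root. A \emph{move} replaces a subtree that is one side of an instance by the other side.

A \emph{presentation} of $\sO$ consists of a set $G$ of templates, the \emph{generators}, and a set of equations, the \emph{relations}, such that:
\begin{enumerate}
\item every element of $\sO$ is the composite of a $G$-term;
\item any two $G$-terms with the same composite are connected by finitely many moves.
\end{enumerate}
\end{definition}

Apart from those about name changes, the generators and elementary relations in \cite[Ch.~3, 8]{Yau} are templates and equations in this sense.

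\section{Generators and Relations}\label{sec:gen}

The purpose of this section is to write down the presentations in Theorem \ref{main}.

\begin{convention}
Variables are written $u,v,w$, and subscripts name ports. We write $u[b/a]$ for $u$ with the port $a$ renamed $b$. Operators are composed from right to left and bind more tightly than the product. In an equation, two ports share a value variable only when this is needed for it to be an equation. In proofs, $t=t'$ means that $t$ and $t'$ are connected by moves.
\end{convention}

\begin{definition}\label{gens}
The directed generators are those of \cite[Ch.~3]{Yau}:
\begin{itemize}
\item the empty diagram $1$, which has no input boxes;
\item the $2$-cell $u\cdot v$, which places two boxes side by side;
\item the wasted wire $\omega_a(u)$, which adds an unused in-port $a$;
\item the in-split $\mu_{ab}(u)$, which supplies the in-ports $a,b$ of $u$ from one in-port, again called $a$;
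\item the out-split $\Delta_{xy}(u)$, in which the out-port $x$ of $u$ supplies two out-ports, called $x$ and $y$;
\item the loop $\lambda_{xa}(u)$, in which the out-port $x$ of $u$ supplies its in-port $a$, and both are hidden;
\item the delay node $\delta$, which has no input boxes, one in-port, and one out-port.
\end{itemize}
We use the abbreviations
\[e_a=\omega_a(1),\qquad \partial_x(u)=\lambda_{xa}(u\cdot e_a),\qquad \kappa_{xa}=\lambda_{ya}\Delta_{xy}.\]
Thus $\partial_x$ discards $x$, while $\kappa_{xa}$ lets $x$ supply $a$ and keeps $x$.
\end{definition}

\begin{definition}
Consider the four equations
\begin{equation}\label{four}
\begin{aligned}
\omega_a(u)&=u\cdot e_a, &\quad \mu_{ab}(u\cdot v)&=\mu_{ab}(u)\cdot v,\\
\mu_{ab}\mu_{cd}(u)&=\mu_{cd}\mu_{ab}(u), &\quad \mu_{ac}\mu_{ab}(u)&=\bigl(\mu_{ba}\mu_{bc}(u)\bigr)[a/b].
\end{aligned}
\end{equation}
Rewrite them as $L_i=L_i'$, $1\le i\le4$, so that no two share a variable, a port, or a value variable. Put $D=\Delta_{xy'}\Delta_{xy}$, and let $\rho$ be the renaming $x\mapsto y'\mapsto y\mapsto x$. The \emph{nine relations} are:
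\begin{align}
u\cdot1&=u,\tag{R1}\\
(u\cdot v)\cdot w&=(v\cdot w)\cdot u,\tag{R2}\\
\mu_{ab}(u\cdot e_b)&=u,\tag{R3}\\
(L_1\cdot L_2)\cdot(L_3\cdot L_4)&=(L_1'\cdot L_2')\cdot(L_3'\cdot L_4'),\tag{R4}\\
\partial_y\bigl(\Delta_{xy}(u)\cdot v\bigr)&=u\cdot v,\tag{R5}\\
\lambda_{xa}\mu_{bc}(u)&=\mu_{bc}\lambda_{xa}(u),\tag{R6}\\
\Delta_{yz}\lambda_{xa}(u\cdot v)&=\lambda_{xa}\Delta_{yz}(u)\cdot v,\tag{R7}\\
\lambda_{zc}\lambda_{xa}\mu_{ab}(u\cdot v)&=\lambda_{xa}\lambda_{zc}\kappa_{xb}(u)\cdot v,\tag{R8}\\
\mu_{ab}\Delta_{zz'}D(u)&=\rho D\Delta_{zz'}\mu_{ab}(u).\tag{R9}
\end{align}
\end{definition}

\begin{definition}\label{ugens}
The undirected generators are $1$, the product $u\cdot v$, and the following two:
\begin{itemize}
\item the loop $\lambda_{xy}(u)$, which joins the ports $x,y$ of $u$ by a cable and hides them;
\item the diagram $s_{abc}$, which has no input boxes and one cable joining three ports $a,b,c$.
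\end{itemize}
No symmetry in the subscripts is assumed. Put
\begin{gather*}
H_{abcd}=\lambda_{xy}(s_{abx}\cdot s_{ycd}),\qquad \eta_{ab}=\lambda_{dc}(H_{abcd}),\\
P(w)=\lambda_{y_4x_4}\lambda_{y_3x_3}\lambda_{y_2x_2}\lambda_{y_1x_1}(w\cdot H_{y_1y_2y_3y_4}).
\end{gather*}
Define $P'$ like $P$, with $H_{y_2y_3y_1y_4}$ in place of $H_{y_1y_2y_3y_4}$. The \emph{four undirected relations} are (R1), (R2), and
\begin{align}
\lambda_{xy}(u\cdot\eta_{yz})&=u[z/x],\tag{U3}\\
\lambda_{ab}\lambda_{cd}\lambda_{xy}\bigl((u\cdot v)\cdot P(w)\bigr)&=\lambda_{cd}\lambda_{ba}\lambda_{xy}\bigl(u\cdot P'(w)\bigr)\cdot v.\tag{U4}
\end{align}
In (U4) the ports $x,b,c,d$ belong to $u$, and $y,a,x_1,\dots,x_4$ belong to $w$.
\end{definition}

Following the wires shows that the two sides of each relation have the same composite. For example, on both sides of (R8) the port $z$ supplies $c$, and $x$ supplies $a$ and $b$. On both sides of (U4) the cables are $\{a,b\}$, $\{c,d\}$, $\{x,y\}$, and $\{x_1,\dots,x_4\}$.

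\begin{lemma}\label{com}
Relations \textup{(R1)} and \textup{(R2)} make the product commutative and associative, with unit $1$.
\end{lemma}

\begin{proof}
Setting $w=1$ in (R2) gives $u\cdot v=v\cdot u$. Then (R2) reads $(u\cdot v)\cdot w=u\cdot(v\cdot w)$.
\end{proof}

From now on this lemma is used without mention.

\section{Decomposition of Wiring Diagrams}\label{sec:dec}

In this section we show that a longer and more transparent list of relations is complete.

\begin{definition}
The \emph{basic relations} are the following, where $g,h$ range over the operators $\mu,\Delta,\lambda$.
\begin{enumerate}[(B1)]
\item The product is commutative and associative, with unit $1$.
\item $\omega_a(u)=u\cdot e_a$.
\item \emph{Locality}: $g(u\cdot v)=g(u)\cdot v$ if $g$ acts on ports of $u$.
\item \emph{Interchange}: $gh=hg$ if $g$ and $h$ have no subscript in common.
\item $\mu_{ab}(u\cdot e_b)=u$, \ $\mu_{ab}(u)=\mu_{ba}(u)[a/b]$, \ and \ $\mu_{ab}\mu_{bc}=\mu_{ac}\mu_{ab}=\mu_{ab}\mu_{ac}$.
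\item $\partial_y\Delta_{xy}(u)=u$, \ $\Delta_{xy}(u)$ is symmetric in $x,y$, \ and \ $\Delta_{yz}\Delta_{xy}=\Delta_{xz}\Delta_{xy}=\Delta_{xy}\Delta_{xz}$.
\item $\lambda_{xa}\mu_{ab}=\lambda_{xa}\kappa_{xb}$.
\end{enumerate}
\end{definition}

Locality of $\Delta$ and the first equation in (B6) give
\begin{equation}\label{tap}
\kappa_{xa}(u\cdot e_a)=\partial_y\Delta_{xy}(u)=u.
\end{equation}

\begin{proposition}\label{basic}
The generators in Definition \ref{gens} and the basic relations present $\WD$. Without $\delta$ they present $\WD_\bullet$.
\end{proposition}

\begin{proof}
Suppose $\varphi$ is a normal diagram with one input box $X$, output box $Y$, and supplier assignment $f$. Choose names so that $X$ and $Y$ are disjoint. For $a\in X^\inp$ put $\gamma_a=\mu_{f(a)a}$ if $f(a)\in Y^\inp$, and $\gamma_a=\kappa_{f(a)a}$ if $f(a)\in X^\out$. The term
\[N_\varphi(u)=\prod_{x\in X^\out}\partial_x\ \prod_{y\in Y^\out}\Delta_{f(y)y}\ \prod_{a\in X^\inp}\gamma_a\ \Bigl(u\cdot\prod_{c\in Y^\inp}e_c\Bigr)\]
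has composite $\varphi$. By (B3) and (B4), each $\partial_x$ commutes with every operator not involving $x$. By (B4)--(B6), the \emph{middle factors} $\Delta_{f(y)y}$ and $\gamma_a$ all commute with each other. So the order of the factors within each product is immaterial.

We claim that every word in $\omega,\mu,\Delta,\lambda$ with composite $\varphi$ equals $N_\varphi$. The empty word is a name change. For it the claim follows from $\mu_{ca}(u\cdot e_c)=u[c/a]$ and $\partial_x\Delta_{xy}(u)=u[y/x]$, which hold by (B5) and (B6). For the inductive step, apply one more operator $g$ to $N_\varphi(u)$ and move it past the $\partial_x$.
\begin{itemize}
\item If $g=\omega_c$, then by (B2) and (B3) it adds a factor $e_c$.
\item If $g=\mu_{cc'}$, then by (B4) and (B5) it passes the middle factors, turning each $\mu_{c'a}$ into $\mu_{ca}$. It then deletes $e_{c'}$.
\item If $g=\Delta_{yz}$ and $x=f(y)$, place $\Delta_{xy}$ leftmost among the middle factors and use $\Delta_{yz}\Delta_{xy}=\Delta_{xz}\Delta_{xy}$.
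\item If $g=\lambda_{yc}$ and $x=f(y)$, place $\Delta_{xy}$ leftmost to form $\kappa_{xc}$. By (B4), (B7), and (B6),
\[\kappa_{xc}\mu_{ca}=\lambda_{yc}\mu_{ca}\Delta_{xy}=\lambda_{yc}\lambda_{za}\Delta_{yz}\Delta_{xy}=\lambda_{yc}\lambda_{za}\Delta_{xz}\Delta_{xy}=\kappa_{xa}\kappa_{xc}.\]
So $\kappa_{xc}$ passes the middle factors, turning each $\mu_{ca}$ into $\kappa_{xa}$. It then deletes $e_c$ by \eqref{tap}.
\end{itemize}
In each case the result is $N_{g\circ\varphi}(u)$, which proves the claim.

By (B1)--(B3), an arbitrary term equals a word applied to $U=u_1\cdots u_n\cdot\delta_1\cdots\delta_r$, where the $\delta_j$ are its delay nodes. The composite $\varphi$ of this word has the same supplier assignment as the composite $\psi$ of the term, once each delay node is read as an in-port and an out-port of $U$. So the term equals $N_\varphi(U)$, which depends only on $\psi$. Conversely, every $\psi$ is the composite of such a term $N_\varphi(U)$.
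\end{proof}

\section{Finite Presentation for Wiring Diagrams}\label{sec:wd}

The purpose of this section is to derive the basic relations from the nine relations.

\begin{motivation}
Each of (R4), (R7), (R8), and (R9) combines several basic relations. To isolate one of them, we substitute terms that make the other operators cancel. The order of the steps matters, because some cancellations need basic relations that were isolated earlier.
\end{motivation}

\begin{lemma}\label{inlemma}
Relations \textup{(R1)--(R4)} imply the four equations \eqref{four} and \textup{(B5)}.
\end{lemma}

\begin{proof}
Fix an instance of $L_i=L_i'$. Its output box contains the in-port called $a$ in \eqref{four}. In the other three factors of (R4), give every port the value of $a$ and add no spectators. Replace each of their variables by the product of the $e_b$ over its ports $b$. By (R3) both sides of each such factor reduce to the same product of terms $e_b$. So $L_i\cdot E=L_i'\cdot E$, where $E$ is a product of terms $e_b$ with the value of $a$. Applying $\mu_{ab}$ for each such $b$ and using (R3) gives $L_i=L_i'$.

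Substitute $u\cdot e_c$ for $u$ in the last equation of \eqref{four}. By locality of $\mu$ and (R3), this gives $\mu_{ab}(u)=\mu_{ba}(u)[a/b]$. That last equation now reads $\mu_{ac}\mu_{ab}=\mu_{ab}\mu_{bc}$. Finally, $\mu_{ab}\mu_{bc}=\mu_{ac}\mu_{cb}=\mu_{ab}\mu_{ac}$.
\end{proof}

\begin{lemma}\label{looplemma}
Relations \textup{(R1)--(R8)} imply \textup{(B3)}, \textup{(B7)}, and every case of \textup{(B4)} that involves $\lambda$.
\end{lemma}

\begin{proof}
Setting $v=1$ in (R7) shows that $\Delta$ and $\lambda$ interchange. Hence
\[\Delta_{yz}\lambda_{xa}(u\cdot v)=\Delta_{yz}\lambda_{xa}(u)\cdot v.\]
Substitute $\Delta_{yx}(u)\cdot e_a$ for $u$. By (R5) this cancels $\lambda_{xa}$ on both sides, so $\Delta$ is local. Therefore \eqref{tap} holds.

Next substitute $u\cdot e_b$ for $u$ in (R8). By (R3) and \eqref{tap},
\[\lambda_{zc}\lambda_{xa}(u\cdot v)=\lambda_{xa}\lambda_{zc}(u)\cdot v.\]
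Setting $v=1$ shows that loops interchange, so the right side equals $\lambda_{zc}\lambda_{xa}(u)\cdot v$. Substituting $\Delta_{zx}(u)\cdot e_a$ for $u$ and using (R5) shows that $\lambda$ is local. Locality of $\mu$ is in Lemma \ref{inlemma}, and the interchange of $\lambda$ and $\mu$ is (R6).

Now set $v=1$ in (R8) and move $\lambda_{zc}$ to the right end of both words. Substituting $\Delta_{xz}(u)\cdot e_c$ for $u$ cancels it and leaves (B7).
\end{proof}

\begin{lemma}\label{outlemma}
The nine relations imply \textup{(B6)} and the remaining cases of \textup{(B4)}.
\end{lemma}

\begin{proof}
The first equation in (B6) is (R5) with $v=1$. By Lemma \ref{looplemma}, $\partial_z$ commutes with every operator not involving $z$. We use two cancellations on (R9) and on the similar equation \eqref{three} below.
\begin{enumerate}[(a)]
\item To remove $\mu_{ab}$, give $a,b$ the value of $x$, substitute $u\cdot e_a\cdot e_b$ for $u$, and apply $\kappa_{xa}$. This works by locality, (R3), and \eqref{tap}.
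\item To remove $\Delta_{zz'}$, give $z$ the value of $x$, substitute $\Delta_{xz}(u)$ for $u$, and apply $\partial_z\partial_{z'}$. Here $\partial_{z'}$ cancels $\Delta_{zz'}$, and then $\partial_z$ cancels $\Delta_{xz}$.
\end{enumerate}
Applying (a) and then (b) to (R9) gives $D=\rho D$, that is,
\[\Delta_{xy'}\Delta_{xy}(u)=\Delta_{y'y}\Delta_{y'x}(u[y'/x]).\]
Applying $\partial_y$ gives $\Delta_{xy'}(u)=\Delta_{y'x}(u[y'/x])$, which is the symmetry in (B6). So $D(u)$ is invariant under $\rho$ and the transposition $(x\,y')$, hence under all permutations of $x,y,y'$. Invariance under $(x\,y)$ and $(y\,y')$ gives the last two equations in (B6).

We may now delete $\rho$ from (R9). Applying $\partial_{y'}$ gives
\begin{equation}\label{three}
\mu_{ab}\Delta_{zz'}\Delta_{xy}=\Delta_{xy}\Delta_{zz'}\mu_{ab}.
\end{equation}
Cancellation (a) turns this into the interchange of two out-splits. Cancellation (b) turns it into the interchange of $\mu$ and $\Delta$.
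\end{proof}

\begin{theorem}\label{wd}
Consider the generators in Definition \ref{gens}.
\begin{enumerate}
\item The seven generators and the nine relations present $\WD$.
\item The six generators other than $\delta$ and the nine relations present $\WD_\bullet$.
\item The generators $1$, $u\cdot v$, $\lambda$ present $\WD_0$, with relations \textup{(R1)}, \textup{(R2)}, locality of $\lambda$, and the interchange of two loops.
\end{enumerate}
\end{theorem}

\begin{proof}
The first two statements follow from Proposition \ref{basic} and Lemmas \ref{inlemma}--\ref{outlemma}. For the third, the four relations bring every term to the form $\prod\lambda_{xa}(u_1\cdots u_n)$, followed by a name change, with the loops in any order. The pairs $(x,a)$ are those in which an out-port of an input box supplies an in-port of an input box. Giving these pairs and the name change is the same as giving a strict wiring diagram.
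\end{proof}

\section{Finite Presentation for Undirected Wiring Diagrams}\label{sec:uwd}

Throughout this section we work modulo (R1), (R2), (U3), and (U4). We first extract the usual laws and then give a normal form. By (U3), a factor $\eta_{pq}$ can be cancelled from an equation $t\cdot\eta_{pq}=t'\cdot\eta_{pq}$ whenever $t$ has a port with the same value as $p$.

\begin{lemma}\label{ulaws}
Loops are local, any two loops on disjoint ports interchange, and $\lambda_{ab}=\lambda_{ba}$. Moreover $\eta_{ab}=\eta_{ba}$ and $H_{abcd}=H_{bcad}$.
\end{lemma}

\begin{proof}
Put $w_0=\eta_{x_1y}\cdot\eta_{x_2a}\cdot\eta_{x_3x_4}$. Three uses of (U3) give $P(w_0)=\lambda_{y_4x_4}(H_{yax_4y_4})=\eta_{ya}$. So for $w=w_0$ the left side of (U4) is $\lambda_{ab}\lambda_{cd}(u[a/x]\cdot v)$. The right side is the product of $v$ and a term not involving $v$. Comparison with the case $v=1$ gives
\[\lambda_{ab}\lambda_{cd}(u\cdot v)=\lambda_{ab}\lambda_{cd}(u)\cdot v\]
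for every $u$ with ports $a,b,c,d$. Substituting $u[c/a]\cdot\eta_{da}$ for $u$ cancels $\lambda_{cd}$, so loops are local.

Next put $v=1$ and $w=\eta_{ya}\cdot\prod_{i=1}^4\eta_{x_iz_i}$ in (U4). By (U3) and locality,
\[\lambda_{ab}\lambda_{cd}(u)\cdot H_{z_1z_2z_3z_4}=\lambda_{cd}\lambda_{ba}(u)\cdot H_{z_2z_3z_1z_4}.\]
This equation permutes the subscripts of the loops with order $4$ and those of $H$ with order $3$. Using it four times gives
\[\lambda_{ab}\lambda_{cd}(u)\cdot H_{z_1z_2z_3z_4}=\lambda_{ab}\lambda_{cd}(u)\cdot H_{z_2z_3z_1z_4}.\]
Take all values equal and $u=\eta_{pc}\cdot\eta_{da}\cdot\eta_{bq}$, so that $\lambda_{ab}\lambda_{cd}(u)=\eta_{pq}$. Cancelling this factor gives the stated symmetry of $H$. Thus $P'=P$, and (U4) with $v=1$ and $w=w_0$ becomes
\begin{equation}\label{twist}
\lambda_{ab}\lambda_{cd}=\lambda_{cd}\lambda_{ba},
\end{equation}
where the values of $a$ and $c$ are independent.

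Apply \eqref{twist} to $u\cdot\eta_{pc}\cdot\eta_{dq}$. This gives $\lambda_{ab}(u)\cdot\eta_{pq}=\lambda_{ba}(u)\cdot\eta_{pq}$. So $\lambda_{ab}(u)=\lambda_{ba}(u)$ whenever $u$ has a third port. That is the case on the right side of \eqref{twist}, so loops interchange. Now \eqref{twist} gives $\lambda_{ab}\lambda_{cd}=\lambda_{ba}\lambda_{cd}$. Cancelling $\lambda_{cd}$ as in the first paragraph gives $\lambda_{ab}=\lambda_{ba}$ in general. Finally,
\[\eta_{ba}=\lambda_{xy}(\eta_{xa}\cdot\eta_{yb})=\lambda_{yx}(\eta_{yb}\cdot\eta_{xa})=\eta_{ab}.\qedhere\]
\end{proof}

In the undirected case put $o_y=\lambda_{cd}(s_{ycd})$ and $\partial_x(u)=\lambda_{xy}(u\cdot o_y)$. By Lemma \ref{ulaws}, $\partial_x(s_{abx})=\eta_{ab}$.

\begin{lemma}\label{usym}
The terms $s_{abc}$ and $H_{abcd}$ are symmetric in all their subscripts.
\end{lemma}

\begin{proof}
We have $\partial_dH_{abcd}=\lambda_{xy}(s_{abx}\cdot\eta_{yc})=s_{abc}$. So applying $\partial_d$ to $H_{abcd}=H_{bcad}$ gives $s_{abc}=s_{bca}$. It follows that $\partial$ applied to any port of $s$ gives $\eta$. Applying $\partial_b$ to the same equation now gives $s_{acd}=s_{cad}$. Hence $s$ is symmetric. So $H_{abcd}$ is invariant under $(a\,b)$, $(c\,d)$, and $(a\,b\,c)$, which generate the symmetric group.
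\end{proof}

\begin{lemma}\label{spider}
For each value and each finite set $A$ of ports with that value, there is a term $s_A$ without variables whose composite is one cable with ports $A$. These terms, called \emph{spiders}, satisfy $s_{\{a,b\}}=\eta_{ab}$, $s_{\{a,b,c\}}=s_{abc}$, and
\[\lambda_{xy}(s_{A\amalg\{x\}}\cdot s_{B\amalg\{y\}})=s_{A\amalg B},\qquad \lambda_{xy}(s_{A\amalg\{x,y\}})=s_A.\]
\end{lemma}

\begin{proof}
Put $\Delta_{xy}(u)=\lambda_{pq}(u[p/x]\cdot s_{qxy})$. These operators are local, are symmetric in their two output ports, and interchange on disjoint ports. Since $\Delta_{xb}\Delta_{xa}(u)=\lambda_{pq}(u[p/x]\cdot H_{qaxb})$, Lemma \ref{usym} shows that $\Delta_{xa}$ and $\Delta_{xb}$ commute. The definitions and the symmetry of $s$ also give
\[\partial_y\Delta_{xy}(u)=u,\qquad \lambda_{xy}\Delta_{xy}=\partial_x,\qquad \lambda_{xy}\Delta_{xa}=\lambda_{xy}\Delta_{ya}.\]
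Write $\Delta_{xA}=\prod_{a\in A}\Delta_{xa}$ and define $s_A=\partial_x\Delta_{xA}(o_x)$. The first identity gives $s_{A\amalg\{x\}}=\Delta_{xA}(o_x)$. In particular $s_{\{a,b\}}=\Delta_{ab}(o_a)=\eta_{ab}$ and $s_{\{a,b,c\}}=\Delta_{ac}(\eta_{ab})=s_{abc}$. The third and second identities give, respectively,
\begin{gather*}
\lambda_{xy}\bigl(\Delta_{xA}(o_x)\cdot\Delta_{yB}(o_y)\bigr)=\lambda_{xy}\bigl(\Delta_{xB}\Delta_{xA}(o_x)\cdot o_y\bigr)=s_{A\amalg B},\\
\lambda_{xy}\Delta_{xy}\Delta_{xA}(o_x)=\partial_x\Delta_{xA}(o_x)=s_A.\qedhere
\end{gather*}
\end{proof}

\begin{theorem}\label{uwd}
The four generators and the four relations in Definition \ref{ugens} present $\UWD$.
\end{theorem}

\begin{proof}
By locality, every term is a word in loops applied to the product of $U=u_1\cdots u_n$ and some copies of $s$. Let $X$ be the box of $U$. By (U3), $U$ is a renaming of $\prod_{x\in X}\lambda_{xx'}(U\cdot\prod_{x\in X}\eta_{x'x''})$. After this replacement none of the original loops acts on a port of $U$. By Lemma \ref{ulaws} the term therefore equals
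\[\prod_{x\in X}\lambda_{xx'}(U\cdot K),\]
where $K$ is a word in loops applied to a product of spiders. By Lemma \ref{spider} we may take $K$ to be a product of spiders.

These spiders are in bijection with the cables of the composite. The spider of a cable has the value of that cable. Its ports are the output ports on the cable and the $x'$ for which $x$ is on the cable. So the composite determines $K$. Conversely, every cospan arises from such a $K$.
\end{proof}

\section{Lower Bounds}\label{sec:low}

The purpose of this section is to show that no presentation is smaller. Fix an arbitrary presentation of $\sO$, with generators $G$.

We use three facts about terms. They apply equally to subtrees and to the sides of an equation. Call a diagram \emph{blank} if it has no ports, cables, or delay nodes.
\begin{enumerate}[(F1)]
\item In a directed term without delay nodes, following suppliers traces each out-port on an edge back to an out-port of a variable, through out-ports on all the edges in between.
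\item If in addition no variable has an out-port, then each in-port on an edge traces forward to an in-port of the root.
\item If the composite of a term is blank, then so are all its vertices.
\end{enumerate}
Indeed, (F1) holds because an out-port of an output box is never supplied by an in-port. Under the hypothesis of (F2) there are then no out-ports at all, which gives (F2). Together they give (F3) in the directed case, since delay nodes survive composition. In the undirected case every cable of a vertex maps to a cable of the composite.

\begin{theorem}\label{lowgen}
The set $G$ has at least $7$, $6$, $3$, or $4$ elements for $\sO=\WD$, $\WD_\bullet$, $\WD_0$, or $\UWD$, respectively.
\end{theorem}

\begin{proof}
Apply (F3) to terms for $1$ and for the product of two empty boxes. This shows that $G$ contains a blank template with no inputs and a blank template with at least two inputs. For $\WD_0$ a third, non-blank template is needed.

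The \emph{excess} of a diagram is the number of ports on its output box minus the number on its input boxes. It is additive under composition and unaffected by spectators. Both signs occur in $\UWD$, so $G$ contains a template of each sign. This gives four.

For $\WD_\bullet$ and $\WD$, terms for $\omega$ and $\mu$ without spectators have no out-ports, by (F1). So $G$ contains two normal templates without out-ports whose excesses have opposite signs. Terms for $\Delta$ and $\lambda$ show that $G$ also contains two normal templates whose excesses of out-ports have opposite signs. This gives six. For $\WD$ a seventh template must contain a delay node.
\end{proof}

\begin{motivation}
Cutting a term at an edge factors its composite. If one term exhibits a certain factorization and another term with the same composite does not, then some move must destroy that factorization. The relation used in this move has to reach across the cut, which constrains its shape.
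\end{motivation}

Cutting a term at an edge $e$ gives an \emph{inner factor}, with output box at $e$, and an \emph{outer factor}, with an input box at $e$. Both are regarded as elements of $\sO$. The variables of the inner factor are \emph{inside} $e$.

\begin{lemma}\label{cut}
Suppose certain edges are called \emph{special}, by a condition that depends only on the two factors and their variables, up to renaming the ports on the edge. Suppose $t$ and $t'$ have the same composite, $t$ has a special edge, and $t'$ has none. Then there is a move between terms with this composite such that:
\begin{itemize}
\item some inner edge $e$ of the replaced subtree $L$ is special;
\item the term after the move has no special edge.
\end{itemize}
In particular, no input edge or root edge of $L$ is special.
\end{lemma}

\begin{proof}
In a sequence of moves from $t$ to $t'$, take the move that follows the last term with a special edge. Every edge that is not an inner edge of $L$ survives this move with the same two factors.
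\end{proof}

\begin{theorem}\label{lowrel}
The presentation has at least $9$ relations if $\sO=\WD$ or $\WD_\bullet$, and at least $4$ if $\sO=\WD_0$ or $\UWD$.
\end{theorem}

\begin{proof}
We find relations with mutually exclusive shapes. Each case applies Lemma \ref{cut} to two expressions $t,t'$, in which every operation stands for some $G$-term with the same composite. The variables have only the ports that are mentioned. No composite below has a delay node, so none occurs in any term.

The \emph{spine} is the path from the variable $u$ to the root. The \emph{exit} is the root edge of $L$. If $L$ has an input edge on the spine, that edge is the \emph{entry}; it exists whenever $e$ is on the spine. Note that a spectator is wired to its copy and to nothing else.

\medskip\noindent\textbf{All four operads.} Here $u,v,w$ have empty boxes, so every relation used has blank shape by (F3).

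\smallskip\noindent(1) \emph{Some shape is blank and has one input.}
Take $t=u\cdot1$ and $t'=u$. Call an edge special if no variable is inside it. After the move all vertices are unary, so the relation has one input.

\smallskip\noindent(2) \emph{Some shape is blank and has at least two inputs.}
Take $t=(u\cdot v)\cdot w$ and $t'=u\cdot(v\cdot w)$. Call an edge special if exactly $u$ and $v$ are inside it. The exit is not special, so $w$ is inside it. As $w$ is not inside $e$, the subtree $L$ has at least two inputs.

\medskip\noindent\textbf{The operads $\WD$ and $\WD_\bullet$.} In each case below, out-ports occur only on the spine, by (F1).

\smallskip\noindent(3) \emph{Some shape has no out-ports and exactly one port on its input boxes.}
Let $u$ have one in-port $a$, and take $t=\mu_{ab}(u\cdot e_b)$ and $t'=u$. Call an edge special if its number of ports differs from the number of variables inside it. The edge carrying $e_b$ is special. After the move, spine edges have one port and all other edges have none. So the boundary of $L$ has either no ports, or one on the entry and one on the exit. If there were none, or if the entry port were a spectator, the shape would be blank. By (F3) the edges of $L$ would then carry only spectators, and $e$ would not be special.

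\smallskip\noindent(4) \emph{Some shape has no out-ports and at least three ports on its input boxes.}
Let $u$ have in-ports $a,b,c$, and take $t=\mu_{ac}\mu_{ab}(u)$ and $t'=\mu_{ab}\mu_{bc}(u)$. Say that two of these ports are \emph{merged} at a spine edge if they have the same supplier in its inner factor. Merged ports stay merged toward the root. Call a spine edge special if $a,b$ are merged there and $c$ is not merged with them. Then $t'$ has no special edge. Since the entry and the exit are not special, no two of the ports are merged at the entry and all three are merged at the exit. So three in-ports on the entry share a supplier in $L$, and none of them is a spectator.

\smallskip\noindent(5) \emph{Some shape has exactly one out-port on its output box.}
Let $u$ have one out-port $x$, and take $t=\partial_y\Delta_{xy}(u)$ and $t'=u$. Call an edge special if it has at least two out-ports. The entry and the exit are not special, so by (F1) each has exactly one out-port. If it were a spectator, then by (F1) the two sides of the relation would have no out-ports, and $e$ would not be special.

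\smallskip\noindent(6) \emph{Some shape has an out-port on an input box, and an in-port but no out-port on its output box.}
Let $u$ have an out-port $x$ and in-ports $a,b$. Take $t=\mu_{ab}\partial_x(u)$ and $t'=\partial_x\mu_{ab}(u)$. Call a spine edge special if it has no out-port and $a,b$ are not merged there. In $t'$ every spine edge has an out-port or has $a,b$ merged. At the entry $a,b$ are not merged, so the entry has an out-port. The exit has none by (F1), so $a,b$ are merged there. Their common supplier is an in-port of the exit, because in the whole composite they are supplied from the root. Neither this in-port nor an out-port of the entry is a spectator.

\smallskip\noindent(7) \emph{Some shape has at least two out-ports on its output box, all with the same supplier.}
Let $u$ have one out-port $x$, and let $v$ be empty. Take $t=\Delta_{xy}(u\cdot v)$ and $t'=\Delta_{xy}(u)\cdot v$. Call an edge special if both variables are inside it and it has exactly one out-port. An edge of $t'$ with both variables inside lies in the term for the product, so it has at least two out-ports. The exit has an out-port by (F1) and is not special, so it has at least two. They all trace back through the single out-port on $e$. Thus they share a supplier in $L$, and none is a spectator.

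\smallskip\noindent(8) \emph{Some shape has an out-port on an input box, and its output box is empty.}
With $u,v$ as in (7), take $t=\partial_x(u)\cdot v$ and $t'=\partial_x(u\cdot v)$. Call an edge special if it has no out-port and $u$, but not $v$, is inside it. An edge of $t'$ with only $u$ inside lies in the term for the product, so it has an out-port. The entry has only $u$ inside, so it too has an out-port. The exit has none by (F1). Now (F2), applied to the part of the term outside the exit, shows that the exit has no in-ports either.

\smallskip\noindent(9) \emph{Some shape has two out-ports with different suppliers on its output box.}
Let $u$ have out-ports $x,z$, and take $t=\Delta_{zz'}\Delta_{xx'}(u)$ and $t'=\Delta_{xx'}\Delta_{zz'}(u)$. Trace the four ports of the root back along the spine. Call a spine edge special if the traces of $x,x'$ differ there and those of $z,z'$ agree. Then $t'$ has no special edge. The traces of $x$ and $z$ never agree. At the entry the traces of $z,z'$ agree, hence so do those of $x,x'$. At the exit the traces of $x,x'$ differ, hence so do those of $z,z'$. So two out-ports on the entry each supply at least two out-ports on the exit, and none of these is a spectator.

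\smallskip
The descriptions (1)--(9) are mutually exclusive, so there are at least nine relations.

\medskip\noindent\textbf{The operad $\WD_0$.} A \emph{loop} of a strict diagram is an in-port of an input box that is supplied by an out-port. The number of loops is additive under composition and unaffected by spectators.

Let $u$ have an out-port $x$ and an in-port $a$, and let $v$ be empty. Take $t=\lambda_{xa}(u)\cdot v$ and $t'=\lambda_{xa}(u\cdot v)$. Call an edge special if its inner factor contains the loop and $v$ is not inside it. The inner factor at the entry has no loop, and that at the exit has one. So some shape has exactly one loop.

Now let $u$ have ports $x,a,z,c$, and take $t=\lambda_{zc}\lambda_{xa}(u)$ and $t'=\lambda_{xa}\lambda_{zc}(u)$. Call an edge special if its inner factor contains the loop at $a$ and not the loop at $c$. The inner factor at the entry contains neither, and that at the exit contains both. So some shape has exactly two loops. With (1) and (2) this gives four relations.

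\medskip\noindent\textbf{The operad $\UWD$.} Let $u$ have one port $x$. Repeat (3) with $t=\lambda_{xy}(u\cdot\eta_{yz})$ and $t'=u[z/x]$. A shape without ports is again blank here, since a cable without ports would survive in the composite. So some shape has exactly one input port and exactly one output port.

Finally let $v$ be empty, and take $t=\partial_x(u)\cdot v$ and $t'=\partial_x(u\cdot v)$. Call an edge special if its box is empty and $u$, but not $v$, is inside it. In the term for $u\cdot v$ the port $x$ is connected to the root, so $t'$ has no special edge. The entry is not special, so it has a port. The composite has only one cable, and it belongs to the inner factor at $e$. Since the box at $e$ is empty, the outer factor has no cables. By (F3) the exit is empty. So some shape has an input port and no output ports. With (1) and (2) this gives four relations.
\end{proof}

\begin{remark}
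The relation (R$i$) has the shape described in case ($i$) above. Also, the subtree $L$ in Lemma \ref{cut} has an inner edge. So Theorem \ref{lowrel} remains true if all equations with at most one vertex on each side are granted for free. These include the symmetries of the generators, some of which are implicit in \cite{Yau}. Our presentations use no such free equations.
\end{remark}

\section{Algebras, Name Changes, and Bundles}\label{sec:var}

In this section we record the consequence for algebras and then consider two other ways of counting. The first statement follows from Theorems \ref{wd} and \ref{uwd} and the universal property of a presented operad. It shortens the descriptions in \cite[Ch.~6, 11]{Yau}.

\begin{corollary}
A $\WD$-algebra is the same as a collection $\{A_X\}$, functorial in bijections of boxes, with seven natural operations as in Definition \ref{gens} that satisfy \textup{(R1)--(R9)}. Algebras over $\WD_\bullet$, $\WD_0$, and $\UWD$ are likewise described by $6$, $3$, and $4$ operations and by $9$, $4$, and $4$ axioms.
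\end{corollary}

In \cite{Yau} the generators come with fixed port names. The name changes $\tau_f$ form one more generator, with $\tau_{\mathrm{id}}$ the unit. Separate relations say that name changes compose and that the other generators are natural. We now adopt this convention, and fix one named copy of $1$, $\delta$, and $s$ for each value. A \emph{lift} of a term is a tree of named generators, with one name change on each edge, that represents it. The \emph{lifted form} of a relation equates any lift of the left side of an instance with any lift of its right side. It is again a single family, with a fixed tree on each side.

\begin{proposition}\label{names}
Together with name changes, the generators in Theorems \ref{wd} and \ref{uwd} present the four operads subject only to the lifted forms of their $9$, $9$, $4$, and $4$ relations.
\end{proposition}

\begin{proof}
The lifted form of (R1) gives $\tau_g\tau_f(u)=\tau_g(\tau_f(u)\cdot1)=\tau_{gf}(u)$. So every tree of generators equals a lift, and every move can be performed on lifts. It remains to show that two lifts of one term are equal. We may assume that they differ only at one vertex $\nu$ of positive arity and in the adjacent name changes.

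Suppose some sequence of moves eventually has $\nu$ in the replaced subtree. Perform these moves in the same way on both lifts. At the first move that involves $\nu$, we can choose the same result for both. So the two lifts are equal.

Such a sequence always exists. If $\nu$ is a product, pass from $u\cdot v$ to $(u\cdot v)\cdot1$ and use (R2). Suppose $\nu$ is a unary generator $g$. For an empty variable $v$, some sequence of moves leads from $g(u\cdot v)$ to $g(u)\cdot v$. It must involve the vertex $g$, since otherwise $v$ would stay inside its output edge. Pass from $g(u)$ to $g(u\cdot1)$ and use this sequence with $v=1$.
\end{proof}

\begin{definition}
A \emph{bundled instance} of a template assigns to each value variable a finite, possibly empty, $S$-valued set $B$. It replaces each port, cable, and delay node with that value by a copy of $B$, and then adds spectators. A \emph{bundled presentation} is defined as in Definition \ref{pres}, using bundled instances throughout.
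\end{definition}

Replacing wires by bundles preserves composition, so bundled instances of equations hold in $\sO$.

\begin{theorem}\label{bundles}
Each of the four operads has a bundled presentation with two generators and two relations. Neither number can be lowered.
\end{theorem}

\begin{proof}
One generator must have no inputs and another at least two. Cases (1) and (2) in the proof of Theorem \ref{lowrel} still produce a relation with one input and a relation with at least two.

For the construction, let $g_1,\dots,g_k$ be the non-blank generators in Theorem \ref{wd} or \ref{uwd}. Make $\delta$ and $s$ unary by replacing them with $u\mapsto u\cdot\delta$ and $u\mapsto u\cdot s$. Our two generators are $1$ and the template
\[\beta(u,v)=g_1\cdots g_k(u)\cdot v,\]
in which the $g_i$ have disjoint ports and distinct value variables. Define $u\cdot v$ as the instance of $\beta$ with all bundles empty. Define $g_i^B(u)$ as the instance of $\beta(u,1)$ whose $i$th bundle is $B$ and whose other bundles are empty. Impose (R1), (R2), the bundled forms of the other relations in Theorem \ref{wd} or \ref{uwd}, and
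\[\beta(u,v)=g_1^{B_1}\cdots g_k^{B_k}(u)\cdot v,\qquad g_i^{B\amalg B'}=g_i^Bg_i^{B'},\qquad g_i^B(u\cdot v)=g_i^B(u)\cdot v.\]
These three kinds of equations, with (R1) and (R2), rewrite every term in the original generators. So this finite list is a bundled presentation.

By locality, a term in $1$, the product, and the $g_i^B$ equals a word in the $g_i^B$ applied to the product of its variables. Hence the relations other than (R1) and (R2) may all be taken in the form $W(\beta(u,v))=W'(u)\cdot v$, with words $W,W'$, where $v$ carries only spectators. Given (R1) and (R2), such an equation follows, by setting $w=1$, from the valid equation
\[W\bigl(\beta(u,v)\cdot w\bigr)=(v\cdot w)\cdot W'(u).\]
By (R1) the letter $g_1^\varnothing$ is the identity. Use it to pad all these words to a common length, so that all the equations have the same two trees. Give them disjoint value variables and take their disjoint union, edge by edge and vertex by vertex. A disjoint union of bundled instances of $\beta$ is again one, so the result is a single bundled equation.

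Given (R1), making all its bundles empty yields (R2). Making all but one of its summands empty yields that summand. So this equation and (R1) suffice.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DHR} Z. Dancso, I. Halacheva, and M. Robertson, Circuit algebras are wheeled props, arXiv:2009.09738.

\bibitem{FS} B. Fong and D.I. Spivak, Hypergraph categories, arXiv:1806.08304.

\bibitem{Ike} M. Ikebuchi, A lower bound of the number of rewrite rules obtained by homological methods, arXiv:2002.11942.

\bibitem{KW} R.M. Kaufmann and B.C. Ward, Feynman categories, arXiv:1312.1269.

\bibitem{Lack} S. Lack, Composing PROPs, Theory Appl. Categ. 13 (2004), 147--163.

\bibitem{Mak} J. Makary, Minimum presentations of real and complex Clifford operators, arXiv:2612.04550.

\bibitem{MM} P. Malbos and S. Mimram, Homological computations for term rewriting systems, Proceedings of FSCD 2016.

\bibitem{RSW} R. Rosebrugh, N. Sabadini, and R.F.C. Walters, Generic commutative separable algebras and cospans of graphs, Theory Appl. Categ. 15 (2005), 164--177.

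\bibitem{RS} D. Rupel and D.I. Spivak, The operad of temporal wiring diagrams: formalizing a graphical language for discrete-time processes, arXiv:1307.6894.

\bibitem{Sp} D.I. Spivak, The operad of wiring diagrams: formalizing a graphical language for databases, recursion, and plug-and-play circuits, arXiv:1305.0297.

\bibitem{Tar} A. Tarski, Equational logic and equational theories of algebras, in: Contributions to Mathematical Logic, North-Holland, 1968, 275--288.

\bibitem{VSL} D. Vagner, D.I. Spivak, and E. Lerman, Algebras of open dynamical systems on the operad of wiring diagrams, Theory Appl. Categ. 30 (2015), 1793--1822.

\bibitem{Yau} D. Yau, Operads of Wiring Diagrams, Lecture Notes in Math. 2192, Springer, 2018; arXiv:1512.01602.

\end{thebibliography}

\end{document}
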